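\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\title{The free topological algebra of a metrizable ANR is a stratifiable ANR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calV}{\mathcal{V}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{Def}{Definition}[section]

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\maketitle

\begin{abstract}
In every variety of algebras, the free topological algebra of a metrizable space is proved to be stratifiable, and that of a metrizable absolute neighborhood retract to be an absolute neighborhood retract. The free Mal'tsev algebra of the Sorgenfrey line, on the other hand, is not regular. This decides a point left open by \'Swierczkowski's theorem of 1964: the free topology is always Tychonoff over a metrizable space, but not always over a Tychonoff space. It also removes the compactness and countability assumptions from theorems of Zarichnyi and of Banakh and Hryniv.
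\end{abstract}

\section{Introduction}

\subsection{The main problem}

In \cite{Maltsev}, Mal'tsev extended the notion of a free topological group to an arbitrary variety of algebras. The basic result on the free topological algebra $F(X)$ is due to \'Swierczkowski \cite{Sw} (see also \cite{Porst}): if $X$ is Tychonoff, then $X$ is a closed subspace of $F(X)$, and the algebra $F(X)$ has a \emph{coarser} compatible topology which is Tychonoff. This leaves open whether the free topology itself is Tychonoff, or even regular. The question does not arise for groups, but already a Hausdorff algebra with a Mal'tsev operation may fail to be regular \cite{SS}. Accordingly, some authors build the Tychonoff axiom into the universal property \cite{BH2}, while Sipacheva and Solonkov \cite{SS} study the two resulting free Mal'tsev algebras side by side. To our knowledge, it has not been decided whether the two constructions agree, even over metrizable spaces.

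The well understood case is that of a $k_\omega$-space $X$ and a countable signature, where $F(X)$ is a direct limit of compact spaces \cite{Choban}. There, extending Zarichnyi's theorem on free topological groups \cite{Zar}, Banakh and Hryniv \cite{BH1} have shown that $F$ preserves submetrizable absolute neighborhood retracts. However, a metrizable $k_\omega$-space is locally compact and separable, and over any other non-discrete metrizable space the free topological group is not even a $k$-space \cite{AOP}. Thus these methods do not reach the free topological group of the Hilbert space. Beyond the $k_\omega$ case, the closest result we know of is Sipacheva's theorem that free abelian topological groups of stratifiable spaces are stratifiable \cite{Sip}. Here we settle both the separation problem and the retract problem for all metrizable spaces and all varieties.

\subsection{Definitions and notation}\label{defs}

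We fix a variety $\calV$ of algebras. The operations have finitely many arguments; their set is discrete and may have any cardinality. Algebras may have several sorts, one of which receives the generators. An algebra is then identified with the disjoint union of its sorts, and in a topological algebra the sorts are required to be open. The reader may assume that there is a single sort until Section \ref{corsec}. No separation axiom is imposed on topological algebras, and spaces of generators are non-empty.

Let $F(X)$ be the free algebra of $\calV$ on a set $X$. A map $\rho : X \to X'$ induces a homomorphism $F(X) \to F(X')$, which we write $w \mapsto \rho w$.

\begin{Def}
Let $X$ be a space. A topology on $F(X)$ is \textbf{admissible} when it makes $F(X)$ a topological algebra and makes the map $X \to F(X)$ continuous. The supremum of all admissible topologies, which is admissible, is the \textbf{free topology}.
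\end{Def}

From now on, $F(X)$ carries this topology. Every continuous map from $X$ to a topological algebra of $\calV$ extends to a continuous homomorphism on $F(X)$, because the topology pulled back by that homomorphism is admissible. In particular, $F$ is a functor on spaces and it preserves retracts.

A $T_1$-space is \textbf{stratifiable} when one can assign to each open set $U$ a sequence of open sets $U_1 \subset U_2 \subset \cdots$ with union $U$, in such a way that $\overline{U_k} \subset U$, and that $U \subset U'$ implies $U_k \subset U'_k$. We need the following facts \cite{Borges,Gru}. Metrizable spaces are stratifiable, as are subspaces and finite products of stratifiable spaces. Stratifiable spaces are paracompact Hausdorff, hence Tychonoff. A continuous map from a closed subset of a stratifiable space to a Banach space extends continuously to the whole space.

By a \textbf{stratifiable ANR}, we mean a stratifiable space $Y$ such that every continuous map to $Y$ from a closed subset $A$ of a stratifiable space extends to a neighborhood of $A$. Such a space is a neighborhood retract of every stratifiable space in which it is closed. The property passes to retracts and to open subsets.

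\medskip
Our results are the following.

\begin{theo}\label{main1}
If $X$ is metrizable, then $F(X)$ is stratifiable. In particular, it is Tychonoff and hereditarily paracompact.
\end{theo}

\begin{theo}\label{main2}
If $X$ is a metrizable ANR, then $F(X)$ is a stratifiable ANR.
\end{theo}

\begin{cor}\label{maincor}
\begin{enumerate}[(a)]
\item If $X$ has the homotopy type of a CW-complex, then so does $F(X)$.
\item Let $X$ be either a simplicial complex with the weak topology, or a submetrizable $k_\omega$-space which is an ANR for $k_\omega$-spaces. Then $F(X)$ is a stratifiable ANR.
\end{enumerate}
\end{cor}

\begin{theo}\label{main3}
Let $\calV$ be the variety with one ternary operation $\mu$ and the identities $\mu(x,y,y)=\mu(y,y,x)=x$. If $X$ is the Sorgenfrey line, then $F(X)$ is not regular.
\end{theo}

\begin{Rem}
The Sorgenfrey line is Tychonoff, first countable, submetrizable and hereditarily Lindel\"of, so these properties together cannot replace metrizability in Theorem \ref{main1}. We do not decide whether stratifiability can.
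\end{Rem}

The strategy is to avoid any explicit description of the free topology. Inside an arbitrary open set, we single out the words that remain there under small substitutions of their letters, at all small scales at once (Section \ref{consec}). These smaller sets turn out to be open (Section \ref{opensec}), which gives Theorem \ref{main1}. They also control a semiflow that merges nearby letters (Section \ref{flowsec}), from which we derive Theorem \ref{main2} (Section \ref{anrsec}). The counterexample is in Section \ref{sorgsec}.

\subsection{List of notation}

\noindent
$\supp w$, $|w|$, $\sep w$, $B(w,r)$ \hfill Section \ref{suppsec}\\
$\ell(\Gamma)$, $D(v,w)$ \hfill Section \ref{metricsec}\\
$h$, $\kappa(w)$, $\varphi_r^{U,N}$ \hfill Section \ref{phisec}\\
$\psi_a^{U,N}$, $U_{N,a,c}$ \hfill Section \ref{defsec}\\
$s(y)$, $y(t)$ \hfill Section \ref{odesec}\\
$\Phi_t$, $\lambda_m$, $\pi_m$, $\Omega$ \hfill Section \ref{semiflowsec}\\
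$r(w,k)$, $G(w,k)$, $C(\sigma)$ \hfill Section \ref{carriersec}

\section{Constructing open subsets in a free algebra}\label{consec}

In this section and the next, $(X,d)$ is a metric space.

\subsection{Supports}\label{suppsec}

Say that $S \subset X$ \textbf{supports} $w \in F(X)$ when $\rho w=\rho' w$ for any two maps $\rho,\rho' : X \to X'$ that agree on $S$. The letters of any term representing $w$ form a finite supporting set. If $S$ and $T$ support $w$, then so does $S \cap T$: given $\rho$ and $\rho'$ that agree on $S \cap T$, compare both with the map equal to $\rho$ on $S$ and to $\rho'$ elsewhere. Hence there is a least supporting set $\supp w$. It is finite, and we denote its cardinality by $|w|$. The element $\rho w$ makes sense as soon as $\rho$ is defined on $\supp w$.

\begin{lemma}\label{supp}
\begin{enumerate}[(i)]
\item One has $\supp(\rho w) \subset \rho(\supp w)$, with equality if $\rho$ is one-to-one on $\supp w$.
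\item For every operation $\omega$, one has $\supp \omega(w_1,\dots,w_p) \subset \bigcup_i \supp w_i$.
\item The map $X^{\supp w} \to F(X)$, $\rho \mapsto \rho w$, is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Both inclusions follow from the definition. If $\rho$ is one-to-one on $\supp w$, with left inverse $\theta$, then $w=\theta \rho w$, whence $|w| \leq |\rho w|$. For (iii), represent $w$ by a term and keep the letters outside of $\supp w$ fixed.
\end{proof}

Let $\sep w$ be the least distance between two distinct points of $\supp w$, with $\sep w=\infty$ if $|w| \leq 1$. For $r>0$, set
$$B(w,r):=\bigl\{\rho w \;:\; \rho \in X^{\supp w},\ d(\rho(x),x)<r \text{ for all } x \in \supp w\bigr\}.$$

\subsection{The metric $D$}\label{metricsec}

We use a version of the metrics of Graev \cite{Graev} and \'Swierczkowski \cite{Sw}. A \textbf{graph} $\Gamma$ is a finite set of pairs $\{x,y\} \subset X$, and its length $\ell(\Gamma)$ is the sum of the corresponding distances $d(x,y)$. Its connected components, singletons included, partition $X$ into sets of diameter at most $\ell(\Gamma)$. A map \textbf{collapses} $\Gamma$ when it is constant on each component. Set
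$$D(v,w):=\min\Bigl(1,\ \inf\bigl\{\ell(\Gamma) : \rho v=\rho w \text{ for every } \rho : X \to X \text{ collapsing } \Gamma\bigr\}\Bigr).$$
Taking unions of graphs shows that $D$ is a pseudometric and that
\begin{equation}\label{Dop}
D\bigl(\omega(v_1,\dots,v_p),\omega(w_1,\dots,w_p)\bigr) \leq \sum_i D(v_i,w_i)
\end{equation}
for every operation $\omega$. The graph with edges $\{x,\rho(x)\}$, $x \in \supp w$, gives
\begin{equation}\label{Dmove}
D(w,\rho w) \leq \sum_{x \in \supp w} d(x,\rho(x)).
\end{equation}
Hence the topology of $D$ is admissible, and so $D$ is continuous on $F(X)$.

If $\ell(\Gamma)<\sep w$, no component of $\Gamma$ contains two points of $\supp w$. We then choose a map $\rho_{\Gamma,w} : X \to X$ which sends each component to one of its points, namely to its point in $\supp w$ if it has one. This map collapses $\Gamma$, fixes $\supp w$ and moves points by at most $\ell(\Gamma)$.

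\begin{lemma}\label{rigid}
Assume that $D(u,w)<r \leq \min(1,\sep w)$. Then $|u| \geq |w|$, and $|u|=|w|$ implies $u \in B(w,r)$. Moreover, $D$ is a metric.
\end{lemma}

\begin{proof}
Take a graph $\Gamma$ of length less than $r$ as in the definition of $D(u,w)$, and set $\rho:=\rho_{\Gamma,w}$. Then $\rho u=\rho w=w$, whence $\supp w \subset \rho(\supp u)$. If $|u|=|w|$, then $\rho$ induces a bijection $\supp u \to \supp w$. Its inverse $\theta$ moves points by less than $r$ and satisfies $\theta w=u$.

If $D(u,w)=0$, then $|u|=|w|$ by symmetry, and $\theta$ must be the identity when $r$ is small enough. Thus $u=w$.
\end{proof}

In particular, $F(X)$ is Hausdorff and the sets $\{w : |w|>m\}$ are open.

\subsection{The functions $\varphi_r^{U,N}$}\label{phisec}

Fix a continuous function $h : X \to [1,\infty)$ and set
$$\kappa(w):=\sum_{x \in \supp w} h(x) \;\geq\; |w|.$$
A \textbf{gauge} is a function $N : (0,1] \to [0,\infty]$ such that $N(r) \to \infty$ as $r \to 0$. Only the case $h=1$, $N=\infty$ is needed for Theorem \ref{main1}.

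\begin{Def}
Let $U \subset F(X)$ be open, let $N$ be a gauge and let $r \in (0,1]$. An \textbf{$r$-move} is a map $\rho : X \to X$, not assumed continuous, such that $d(\rho(x),x) \leq 2\sqrt r$ for all $x$. A graph $\Gamma$ \textbf{protects} $v \in F(X)$ when every $r$-move $\rho$ collapsing $\Gamma$ satisfies
$$\rho v \in U \quad \text{and} \quad \kappa(\rho v) \leq N(r).$$
We set $\varphi_r^{U,N}(v):=\min\bigl(1,\ \inf\{\ell(\Gamma)/r : \Gamma \text{ protects } v\}\bigr)$.
\end{Def}

\begin{lemma}\label{phi}
\begin{enumerate}[(a)]
\item One has $|\varphi_r^{U,N}(v)-\varphi_r^{U,N}(w)| \leq D(v,w)/r$.
\item If an operation $\omega$ with $p \geq 1$ arguments maps a product $U^1 \times \dots \times U^p$ of open sets into $U$, then
$$\varphi_r^{U,N}\bigl(\omega(v_1,\dots,v_p)\bigr) \leq \sum_i \varphi_r^{U^i,N/p}(v_i).$$
\item If $w \in U$, then $\varphi_r^{U,N}(w)=0$ for all small enough $r$.
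\item If $\varphi_r^{U,N}(w)<1$ and $r \leq \sep w$, then $B(w,\sqrt r) \subset U$ and $\kappa(w) \leq N(r)$.
\item If $U \subset U'$, then $\varphi_r^{U',N} \leq \varphi_r^{U,N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[(a)]
\item This is trivial if $D(v,w)=1$. Otherwise, note that if $\Gamma$ protects $v$ and $\Gamma'$ is as in the definition of $D(v,w)$, then $\Gamma \cup \Gamma'$ protects $w$.
\item If $\Gamma_i$ protects $v_i$ relative to $(U^i,N/p)$, then $\bigcup_i \Gamma_i$ protects $\omega(v_1,\dots,v_p)$ relative to $(U,N)$. Indeed, $\rho$ acts as a homomorphism, and $\kappa$ is subadditive by Lemma \ref{supp}(ii).
\item For small $r$, Lemma \ref{supp} and the continuity of $h$ show that every $r$-move satisfies $\rho w \in U$ and $\kappa(\rho w) \leq \kappa(w)+1 \leq N(r)$. So the empty graph protects $w$.
\item Let $\Gamma$ protect $w$, with $\ell(\Gamma)<r$. Let $\theta : \supp w \to X$ move points by less than $\sqrt r$, and extend it by the identity. Then $\rho:=\theta \circ \rho_{\Gamma,w}$ collapses $\Gamma$ and is an $r$-move, since $r+\sqrt r \leq 2\sqrt r$. As $\rho w=\theta w$, we get $\theta w \in U$ and $\kappa(\theta w) \leq N(r)$. This applies in particular when $\theta$ is the inclusion.
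\item A graph that protects $v$ relative to $U$ does so relative to $U'$. \qedhere
\end{enumerate}
\end{proof}

\subsection{The definition of $U_{N,a,c}$}\label{defsec}

For $a$ and $c$ in $(0,1]$, set
$$\psi_a^{U,N}:=\sup_{0<r \leq a} \varphi_r^{U,N} \qquad \text{and} \qquad U_{N,a,c}:=\bigl\{v \in F(X) : \psi_a^{U,N}(v)<c\bigr\}.$$
By Lemma \ref{phi}, the function $\psi_a^{U,N}$ is lower semicontinuous, it equals $1$ outside of $U$, and it vanishes at any given point of $U$ when $a$ is small enough. In particular, $U_{N,a,c} \subset U$.

\section{The proof that $U_{N,a,c}$ is open in $F(X)$}\label{opensec}

\begin{prop}\label{open}
All the sets $U_{N,a,c}$ are open in $F(X)$.
\end{prop}

After this section, the proposition will be used only through the following consequence.

\begin{cor}\label{cone}
Let $U$ be an open neighborhood of $w \in F(X)$ and let $N$ be a gauge. There are a number $a \in (0,1]$ and an open neighborhood $V \subset U$ of $w$ with the following property. If $v \in V$, $u \in F(X)$, $0<r \leq \min(a,\sep u)$ and $D(u,v)<r/2$, then
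$$B(u,\sqrt r) \subset U \quad \text{and} \quad \kappa(u) \leq N(r).$$
\end{cor}

\begin{proof}
Choose $a$ with $\psi_a^{U,N}(w)=0$ and set $V:=U_{N,a,1/2}$. Then $\varphi_r^{U,N}(u)<1$ by Lemma \ref{phi}(a), and Lemma \ref{phi}(d) applies.
\end{proof}

\subsection{Proof of Proposition \ref{open}}

Let $\tau$ be the free topology, and let $\tau'$ be generated by $\tau$ and all the sets $U_{N,a,c}$ with $U \in \tau$. We show that $\tau'$ is admissible, which forces $\tau'=\tau$. Only the inverse images of the new sets need attention. So we fix $W=U_{N,a,c}$ and $w \in W$. For $b \in (0,a]$, set
$$\epsilon_b:=\tfrac12\, b\,\bigl(c-\psi_a^{U,N}(w)\bigr)>0.$$
Lemma \ref{phi}(a), applied to the scales $r \in [b,a]$, yields
\begin{equation}\label{tail}
D(v,w)<\epsilon_b \ \text{ and } \ \psi_b^{U,N}(v) \leq c/2 \quad \Longrightarrow \quad v \in W.
\end{equation}

\begin{itemize}
\item Assume that $w$ is the image of a generator $x_0 \in X$. As $w \in U$, we may choose $b \leq a$ such that $N \geq h(x_0)+1$ on $(0,b]$, and such that every $y \in X$ with $d(y,x_0) \leq b+2\sqrt b$ maps into $U$ and satisfies $h(y) \leq h(x_0)+1$. If $d(x,x_0)<b$, the empty graph protects the image of $x$ at every scale $r \leq b$. By \eqref{Dmove} and \eqref{tail}, the ball of radius $\min(b,\epsilon_b)$ around $x_0$ maps into $W$.

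\item Assume that $w=\omega(w_1,\dots,w_p)$ with $p \geq 1$. Choose $\tau$-open sets $U^i \ni w_i$ whose product is mapped into $U$ by $\omega$, and then $b \leq a$ such that $\psi_b^{U^i,N/p}(w_i)=0$ for all $i$. The set
$$V^i:=\Bigl\{v : \psi_b^{U^i,N/p}(v)<\frac{c}{2p} \ \text{ and } \ D(v,w_i)<\frac{\epsilon_b}{p}\Bigr\}$$
is a $\tau'$-neighborhood of $w_i$. By \eqref{Dop}, Lemma \ref{phi}(b) and \eqref{tail}, the operation $\omega$ maps $V^1 \times \dots \times V^p$ into $W$.
\end{itemize}
Hence the map $X \to F(X)$ and all the operations are continuous for $\tau'$. \qed

\subsection{Proof of Theorem \ref{main1}}

For $U$ open in $F(X)$, set $U_k:=U_{\infty,1/k,1/2}$. These sets are open by Proposition \ref{open}, they increase with $k$, and their union is $U$. The closure of $U_k$ lies in the closed set $\{\psi_{1/k}^{U,\infty} \leq 1/2\}$, which lies in $U$. Finally, $U_k$ is monotone in $U$ by Lemma \ref{phi}(e). As $F(X)$ is Hausdorff, it is stratifiable. \qed

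\section{A semiflow that reduces supports}\label{flowsec}

In this section, $E$ is a normed space and $X$ is an open subset of $E$, possibly $E$ itself, with the induced metric. We take
$$h(x):=\max\bigl(1,\ 1/\dist(x,E \setminus X)\bigr).$$
As a set, $F(X)$ consists of the elements of $F(E)$ with support in $X$. We keep on it its own free topology and its own metric $D$.

\subsection{Moving points until they collide}\label{odesec}

The idea of reducing a finite set by running a differential equation up to the first collision is taken from Kovalev \cite{Kov}, who used a gradient flow in Hilbert space. We use a different vector field, suited to any norm.

Let $S$ be a set with $n \geq 2$ elements, and let $y \in E^S$ be one-to-one. Set $s(y):=\min_{i \neq j} \|y_i-y_j\|$. For $\theta \in (1,2]$, join $i$ and $j$ whenever $\|y_i-y_j\|<\theta s(y)$. Define $P_\theta(y) \in E^S$ by replacing each $y_i$ with the barycenter of its connected component. Set
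$$\xi(y):=\frac{1}{s(y)}\int_1^2 \bigl(P_\theta(y)-y\bigr)\,d\theta.$$
The field $\xi$ commutes with relabeling of $S$, and has the following properties.
\begin{itemize}
\item One has $\|\xi_i(y)\| \leq 2n$, since the components have diameter at most $2ns(y)$.
\item If $\|y_i-y_j\|=s(y)$, then $\xi_i(y)-\xi_j(y)=-(y_i-y_j)/s(y)$, since $i$ and $j$ are joined for all $\theta$.
\item It is locally Lipschitz. Indeed, the ratios $\|y_i-y_j\|/s(y)$ are locally Lipschitz. Hence, locally, $y$ and $y'$ give the same components outside a set of values of $\theta$ of measure $O(\|y-y'\|)$, and for given components $P_\theta$ is linear of norm $1$ for the supremum norm.
\end{itemize}
Let $y(t)$ be the integral curve of $\xi$ starting from $y$. Its coordinates remain in the finite-dimensional span of the $y_i$, so no completeness is needed. By the second property, $s(y(t))$ has right derivative $-1$ everywhere, whence $s(y(t))=s(y)-t$. As the speed is bounded, the curve exists on $[0,s(y))$ and has a limit at time $s(y)$, which is not one-to-one. We let $y(t)$ be this limit for all $t \geq s(y)$.

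The map $(y,t) \mapsto y(t)$ is continuous. For $t<s(y)$, this is continuous dependence on initial conditions. For $t \geq s(y)$, compare the curves at a time slightly less than $s(y)$ and use the bound on the speed.

\subsection{The definition of $\Phi_t$}\label{semiflowsec}

We define $\Phi_t w$, for $w \in F(E)$ and $t \geq 0$, by induction on $|w|$. If $|w| \leq 1$, set $\Phi_t w:=w$. Otherwise, let $\iota \in E^{\supp w}$ be the inclusion, let $s=\sep w$, and set
$$\Phi_t w:=\iota(t)w \quad \text{for } t \leq s, \qquad \Phi_t w:=\Phi_{t-s}\bigl(\iota(s)w\bigr) \quad \text{for } t \geq s.$$
This is legitimate as $|\iota(s)w|<|w|$. For every one-to-one $y \in E^{\supp w}$, we then have
\begin{equation}\label{flow}
\Phi_t(yw)=\Phi_{\max(0,\,t-s(y))}\bigl(y(t)w\bigr),
\end{equation}
and it follows that $\Phi_{t+t'}=\Phi_{t'}\Phi_t$. The integer $|\Phi_t w|$ is constant for $t<\sep w$, drops at time $\sep w$, and so on. We set
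$$\lambda_m(w):=\min\{t \geq 0 : |\Phi_t w| \leq m\} \in [0,\infty],$$
and $\pi_m(w):=\Phi_{\lambda_m(w)}w$ when $\lambda_m(w)$ is finite.

Finally, $\Omega \subset F(X) \times [0,\infty)$ denotes the set of pairs $(w,t)$ such that all the moving points in this construction lie in $X$ during the time interval $[0,t]$, their positions at the collisions included.

\subsection{Trajectories that start near a given point}

Elements close to $w$ may have arbitrarily large supports. The next result shows that the semiflow quickly reduces them to the shape of $w$.

\begin{prop}\label{landing}
Let $U$ be an open neighborhood of $w \in F(X)$, let $n=|w|$ and let $\epsilon>0$. For every $v$ in some neighborhood of $w$, one has
$$\lambda_n(v)<\epsilon, \qquad (v,\lambda_n(v)) \in \Omega, \qquad \pi_n(v) \in B(w,\epsilon),$$
and $\Phi_t v \in U$ for all $t \leq \lambda_n(v)$.
\end{prop}

\begin{proof}
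Let $N(r)$ be the largest integer $q \geq 0$ such that $(1+4q^2)^q \leq r^{-1/4}$. This is a gauge, and $N(r) \leq r^{-1/4}$. Take $a$ and $V$ from Corollary \ref{cone}. Decreasing $a$ and then $V$, we may assume that
$$2\sqrt a<\min(1,\epsilon,\sep w) \qquad \text{and} \qquad D(v,w)<a/2 \ \text{ for all } v \in V.$$

Let $v \in V$. Define $v_0:=v$, $n_i:=|v_i|$, $s_i:=\sep v_i$ and $v_{i+1}:=\Phi_{s_i}v_i$, stopping when $s_i=\infty$. The integers $n_i$ strictly decrease. Set
$$L_j:=\sum_{i<j} 2n_i^2 s_i.$$
This bounds both the time needed to reach $v_j$ and the distance travelled until then by any moving point. If the moving points stay in $X$, then \eqref{Dmove} also gives $D(v,v_j) \leq L_j$.

Call an index $i$ \textbf{good} when $L_i<s_i/2$. The first and the last indices are good. Let $i<j$ be consecutive good indices. Then $L_{i+1} \leq (1+4n_i^2)s_i$. For $i<l<j$, we have $s_l \leq 2L_l$, whence $L_{l+1} \leq (1+4n_i^2)L_l$. Since $j-i \leq n_i$, we obtain
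\begin{equation}\label{gap}
L_j \leq (1+4n_i^2)^{n_i}\, s_i.
\end{equation}

Let $j_*$ be the first good index such that $s_{j_*}>a$. We claim that for every good $i \leq j_*$, one has $L_i<\sqrt a$, and that up to $v_i$ the moving points stay in $X$ and the trajectory stays in $U$. This holds for $i=0$. Assume it for a good index $i<j_*$, and let $j$ be the next good index. Since $s_i \leq a$ and $D(v,v_i) \leq L_i<s_i/2$, Corollary \ref{cone} applies with $u=v_i$ and $r=s_i$:
$$B(v_i,\sqrt{s_i}) \subset U \qquad \text{and} \qquad n_i \leq \kappa(v_i) \leq N(s_i).$$
By \eqref{gap}, it follows that $L_j \leq s_i^{3/4}<\sqrt{s_i} \leq \sqrt a$. Moreover, every point of $\supp v_i$ is at distance at least $1/\kappa(v_i) \geq s_i^{1/4}>L_j$ from $E \setminus X$. Hence, between $v_i$ and $v_j$, the moving points stay in $X$ and the trajectory stays in $B(v_i,\sqrt{s_i})$. This proves the claim.

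Now $D(v_{j_*},w)<L_{j_*}+a/2$, and this number is less than both $s_{j_*}$ and $2\sqrt a$. Applying Lemma \ref{rigid} in both directions, we find $|v_{j_*}|=n$ and $v_{j_*} \in B(w,\epsilon)$. Thus $v_{j_*}=\pi_n(v)$ and $\lambda_n(v) \leq L_{j_*}<\epsilon$.
\end{proof}

\subsection{Continuity of the semiflow}

\begin{prop}\label{cont}
\begin{enumerate}[(a)]
\item The set $\Omega$ is open in $F(X) \times [0,\infty)$, and $\Phi : \Omega \to F(X)$ is continuous.
\item If $(w,\lambda_m(w)) \in \Omega$, then $\lambda_m$ and $\pi_m$ are continuous at $w$. If $X=E$, then $\lambda_m : F(E) \to [0,\infty]$ is continuous everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We show by induction on $n=|w|$ that every $(w,t_0) \in \Omega$ is an interior point of $\Omega$ at which $\Phi$ is continuous. Let $\iota$ be the inclusion of $\supp w$.

We first claim that, when $(y,t)$ tends to $(\iota,t_0)$, the pair $(yw,t)$ is eventually in $\Omega$ and $\Phi_t(yw)$ tends to $\Phi_{t_0}w$. For $n \leq 1$, this is Lemma \ref{supp}(iii). Let $n \geq 2$. By continuity and compactness, the coordinates of $y(t')$ eventually lie in $X$ for all $t' \leq t$, and $y(t)w$ tends to $\iota(t_0)w$. By \eqref{flow}, this proves the claim if $t_0<\sep w$. If $t_0 \geq \sep w$, we combine \eqref{flow} with the induction hypothesis at the point $(\iota(t_0)w,\ t_0-\sep w)$.

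Now let $U$ be an open neighborhood of $\Phi_{t_0}w$, and let $(v,t)$ be close to $(w,t_0)$. By Proposition \ref{landing}, the time $\lambda=\lambda_n(v)$ is close to $0$, the pair $(v,\lambda)$ is in $\Omega$, and $\pi_n(v)=yw$ with $y$ close to $\iota$. If $t \geq \lambda$, the claim gives $(v,t) \in \Omega$ and $\Phi_t v=\Phi_{t-\lambda}(yw) \in U$. The case $t<\lambda$ only needs to be considered when $t_0=0$, and it is then covered by Proposition \ref{landing}.

(b) Let $t_0=\lambda_m(w)$. For $t<t_0$, the open condition $|\Phi_t v|>m$ holds at $v=w$, and so $\lambda_m>t$ near $w$. This also settles the case $X=E$, $t_0=\infty$. If $(w,t_0) \in \Omega$ and $v$ is close to $w$, then $\Phi_{t_0}v$ is close to $\pi_m(w)$. Proposition \ref{landing} at that point gives $\lambda_m(v)<t_0+\epsilon$. So $\lambda_m$ is continuous at $w$, and so is $\pi_m$ by (a).
\end{proof}

\section{Application to absolute neighborhood retracts}\label{anrsec}

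A metrizable ANR embeds as a closed subset of a normed space \cite{AE}, and is therefore a retract of an open subset of it. Since $F$ preserves retracts, it suffices to prove Theorem \ref{main2} for $X \subset E$ as in Section \ref{flowsec}. We write $Y:=F(X)$, and we let $D_E$ be the metric of Section \ref{metricsec} on $F(E)$.

\subsection{Contractible carriers}\label{carriersec}

Let $w \in Y$ and $k \geq 1$, and set $\delta(w):=\min(1,\sep w)$. We choose $r=r(w,k)>0$ such that:
\begin{enumerate}[(R1)]
\item $r \leq \min\bigl(2^{-k},\delta(w)/20\bigr)$, and $X$ contains the balls of radius $2r$ around the points of $\supp w$;
\item if $m<|w|$, $u,u' \in B(w,2r)$ and $\lambda_m(u) \leq 1$, then
$$\lambda_m(u')<\lambda_m(u)+\delta(w)/2 \quad \text{and} \quad D_E\bigl(\pi_m(u),\pi_m(u')\bigr)<\delta(w)/2.$$
\end{enumerate}
This is possible by Lemma \ref{supp}(iii) and Proposition \ref{cont}(b) for $F(E)$; when $\lambda_m(w)=\infty$, condition (R2) is vacuous for that $m$ and small $r$. By Proposition \ref{landing}, there is an open neighborhood $G(w,k)$ of $w$ in $Y$ whose points $v$ satisfy
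\begin{equation}\label{G}
D(v,w)<r/2, \qquad \lambda_{|w|}(v)<r, \qquad \pi_{|w|}(v) \in B(w,r).
\end{equation}

Let $\mathcal S$ be the nerve of the family of all the sets $G(w,k)$. For a simplex $\sigma$ of $\mathcal S$ with vertices $(w_i,k_i)$, write $r_i=r(w_i,k_i)$ and $m=\min_i |w_i|$, and set
$$B(\sigma):=\bigcup_i B(w_i,2r_i), \qquad K(\sigma):=\bigcup_{|w_i|=m} B(w_i,2r_i).$$

\begin{lemma}\label{K}
\begin{enumerate}[(a)]
\item The subspace $K(\sigma)$ of $Y$ is contractible.
\item Every $u \in B(\sigma)$ satisfies $\lambda_m(u)<2\max_i r_i$ and $\pi_m(u) \in K(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $v \in \bigcap_i G(w_i,k_i)$ and set $z:=\pi_m(v)$. For every $i$ with $|w_i|=m$, we have $z \in B(w_i,r_i)$ by \eqref{G}. By (R1), it follows that $|z|=m$ and $\sep z \geq 18r_i$.

(a) For such an $i$, identify $\supp w_i$ with $\supp z$. Then $B(w_i,2r_i)=\{yz : y \in Q_i\}$, where $Q_i \subset X^{\supp z}$ is a product of balls. This convex set contains the inclusion, and its elements move points by less than $3r_i \leq (\sep z)/6$. So the union $Q$ of the $Q_i$ is star-shaped, and $y \mapsto yz$ maps it continuously onto $K(\sigma)$. This map is one-to-one, because $y(x)$ is the point of $\supp(yz)$ nearest to $x$. Its inverse is continuous by Lemma \ref{rigid}. Hence $K(\sigma)$ is homeomorphic to $Q$.

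(b) Let $u \in B(w_j,2r_j)$. There is nothing to prove if $|w_j|=m$. Assume that $|w_j|>m$, and fix $i$ with $|w_i|=m$. The trajectory of $v$ passes through a point $u_0 \in B(w_j,r_j)$ before it reaches $z$. Therefore $\pi_m(u_0)=z$ and
$$\delta(w_j)/2 \leq \sep u_0 \leq \lambda_m(u_0) \leq \lambda_m(v)<r_i.$$
Condition (R2) for $w_j$ now gives $\lambda_m(u)<2r_i$ and $D_E(\pi_m(u),z)<r_i$. By Lemma \ref{rigid} in $F(E)$, the element $\pi_m(u)$ is obtained from $z$ by moving points by less than $r_i$. Hence it belongs to $B(w_i,2r_i)$.
\end{proof}

Call $\sigma$ \textbf{tame} when $(u,\lambda_m(u)) \in \Omega$ for all $u \in B(\sigma)$, and in that case set
$$C(\sigma):=\bigl\{\Phi_t u : u \in B(\sigma),\ 0 \leq t \leq \lambda_m(u)\bigr\} \subset Y.$$
Passing to a face can only increase $m$. So the tame simplices form a subcomplex $\mathcal T$ of $\mathcal S$, and $C(\sigma') \subset C(\sigma)$ when $\sigma'$ is a face of $\sigma$. By Proposition \ref{cont} and Lemma \ref{K}(b), the homotopy $(c,\theta) \mapsto \Phi_{\theta\lambda_m(c)}c$ is a deformation retraction of $C(\sigma)$ onto $K(\sigma)$. Thus $C(\sigma)$ is contractible. Induction on the skeleta now yields a map
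$$\beta : |\mathcal T| \to Y \quad \text{with} \quad \beta(|\sigma|) \subset C(\sigma) \ \text{ for all } \sigma \in \mathcal T,$$
which is continuous for the weak topology on $|\mathcal T|$.

The carriers are small, independently of the dimension of the simplex:

\begin{lemma}\label{small}
Let $U$ be an open neighborhood of $w_0 \in Y$. There are an open neighborhood $V \subset U$ of $w_0$ and an integer $k_0$ with the following property. If every vertex $(w,k)$ of a simplex $\sigma \in \mathcal S$ satisfies $k \geq k_0$ and $G(w,k) \cap V \neq \emptyset$, then $\sigma$ is tame and $C(\sigma) \subset U$.
\end{lemma}

\begin{proof}
By Proposition \ref{cont}(a), there are an open set $U' \ni w_0$ and an $\eta>0$ such that $U' \times [0,\eta]$ lies in $\Omega$ and is mapped into $U$ by $\Phi$. Take $a$ and $V$ from Corollary \ref{cone} for $U'$, and choose $k_0$ with $2^{1-k_0} \leq \min(a,\eta)$. Let $(w,k)$ be a vertex of $\sigma$ and $r=r(w,k)$. By \eqref{G}, some $v \in V$ satisfies $D(v,w)<r/2$. Hence $B(w,2r) \subset B(w,\sqrt r) \subset U'$. Thus $B(\sigma) \subset U'$, and $\lambda_m<\eta$ on $B(\sigma)$ by Lemma \ref{K}(b).
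\end{proof}

\subsection{Finishing the proof of Theorem \ref{main2}}\label{finish}

We follow the extension scheme of Dugundji \cite{Dug} and Borges \cite{Borges}, with $\beta$ in place of convex combinations. Let $A$ be a closed subset of a stratifiable space $Z$, with stratification $P \mapsto (P_k)$, and let $f : A \to Y$ be continuous.

The space $Y$ is paracompact by Theorem \ref{main1}. So for each $k$ it has a continuous pseudometric $p_k \leq 1$ whose open unit balls refine the cover $(G(w,k))_{w \in Y}$. Set $p:=\sup_k 2^{1-k}p_k$, a continuous pseudometric. For $a \in A$ and $k \geq 1$, choose $w_{k,a} \in Y$ such that
$$\{y \in Y : p(y,f(a))<2^{1-k}\} \subset G(w_{k,a},k).$$
The map $a \mapsto p(f(a),\cdot)$, with values in the Banach space of bounded functions on $Y$, extends to a continuous map $e$ on $Z$. Define an open neighborhood of $a$ by
$$H(k,a):=\bigl\{z \in Z : \|e(z)-e(a)\|<2^{-k}\bigr\} \setminus \overline{(Z \setminus \{a\})_k}.$$
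These sets have two properties.
\begin{enumerate}[(H1)]
\item If finitely many sets $H(k_i,a_i)$ have a common point, then the pairs $(w_{k_i,a_i},k_i)$ form a simplex of $\mathcal S$. Indeed, if $k_j$ is the largest of the $k_i$, then $p(f(a_j),f(a_i))<2^{1-k_i}$ for all $i$.
\item If $P \subset Z$ is open and $H(k,a)$ meets $P_k$, then $a \in P$. Otherwise we would have $P_k \subset (Z \setminus \{a\})_k$.
\end{enumerate}

As $Z$ is normal, there are open neighborhoods $W^k$ of $A$ such that
$$\overline{W^{k+1}} \subset W^k \subset \bigcup_{a \in A} H(k,a).$$
Property (H2) for $P=Z \setminus A$ shows that $\bigcap_k W^k=A$. Hence the open sets $H(k,a) \setminus \overline{W^{k+2}}$ cover the paracompact space $W^1 \setminus A$. Take a locally finite partition of unity $(\chi_{k,a})$ subordinate to this cover. By (H1), we obtain a continuous map
$$\alpha : W^1 \setminus A \to |\mathcal S|, \qquad z \mapsto \sum_{k,a} \chi_{k,a}(z)\cdot(w_{k,a},k).$$

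Let $a_0 \in A$, and let $U$ be an open neighborhood of $f(a_0)$. Take $V$ and $k_0$ from Lemma \ref{small}. Choose an open set $P \ni a_0$ with $f(P \cap A) \subset V$, and increase $k_0$ so that $a_0 \in P_{k_0}$. Let $z \in (P_{k_0} \cap W^{k_0+2}) \setminus A$. If $\chi_{k,a}(z)>0$, then $z \notin W^{k+2}$, and so $k>k_0$. By (H2) we get $a \in P$, whence $f(a) \in V \cap G(w_{k,a},k)$. Lemma \ref{small} therefore gives
\begin{equation}\label{final}
\alpha(z) \in |\mathcal T| \qquad \text{and} \qquad \beta(\alpha(z)) \in U.
\end{equation}

Taking $U=Y$ and letting $a_0$ vary, we find an open neighborhood $W \subset W^1$ of $A$ such that $\alpha(W \setminus A) \subset |\mathcal T|$. Extend $f$ by $\beta \circ \alpha$ on $W \setminus A$. The extension is continuous on the open set $W \setminus A$, and it is continuous at the points of $A$ by \eqref{final}. \qed

\subsection{Proof of Corollary \ref{maincor}}\label{corsec}

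\subsubsection{Statement (a)}

Apply Section \ref{finish} to $Z=Y \times [0,1]$, $A=Y \times \{0\}$ and the identity of $Y$. By paracompactness, there is a continuous function $\epsilon : Y \to (0,1]$ such that $\{y\} \times [0,\epsilon(y)] \subset W$ for all $y$. So the identity of $Y$ is homotopic to $y \mapsto \beta(\alpha(y,\epsilon(y)))$, and $Y$ is dominated by $|\mathcal T|$. By \cite[Theorem 2]{Milnor}, the space $Y$ and its retracts have the homotopy type of CW-complexes. This proves (a) for metrizable ANRs.

By the same theorem, every CW-complex is homotopy equivalent to a simplicial complex with the metric topology, which is a metrizable ANR. It remains to see that $F$ preserves homotopies. A homotopy $X \times [0,1] \to X'$ gives a continuous map from $X$ to the algebra of paths in $F(X')$, which is a topological algebra of $\calV$ for the compact-open topology. Its extension to $F(X)$ gives a homotopy $F(X) \times [0,1] \to F(X')$.

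\subsubsection{Statement (b)}

For a set $I$, let $\Lambda$ be the direct limit of the spaces $(\ell_2)^J$, over the finite subsets $J \subset I$, under extension by zero. In both cases of the statement, $X$ has the following properties:
\begin{itemize}
\item it is a stratifiable ANR;
\item it is a closed subspace of $\Lambda$ for some $I$;
\item there are a metrizable ANR $P$ and continuous maps $g : X \to P$ and $g' : P \to X$ such that $g' \circ g$ is homotopic to the identity.
\end{itemize}
For a simplicial complex, the first is a theorem of Cauty \cite{Cauty}, the second comes from barycentric coordinates, and the third was recalled above. In the $k_\omega$ case, see \cite{Sakai} and \cite[Section 2]{BH1}: the space $X$ is a stratifiable ANR, it is a closed subspace of the direct limit $Q^\infty$ of the finite powers of the Hilbert cube, and it is a retract of $P \times Q^\infty$ for a locally finite polyhedron $P$.

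Enlarge $\calV$ by two new sorts, $0$ and $1$, the generators being now of sort $0$. For each finite $J \subset I$, add an operation $t_J\bigl(x,(x_i)_{i \in J}\bigr)$ with arguments of sort $0$ and value of sort $1$. Impose that $t_J$ reduces to $t_{J \setminus \{j\}}$ when $x_j=x$. Finally, add a unary operation from sort $1$ to the former sort of generators.

Let $M:=\ell_2 \times P$, and let $L$ be the direct limit of the spaces $M \times M^J$, the missing coordinates being filled in with the first one. By the universal property, the free topological algebra of $M$ in the enlarged variety consists of $M$, $L$ and $F(L)$. By Theorem \ref{main2}, the spaces $L$ and $F(L)$ are stratifiable ANRs. It thus suffices to show that $X$ is a retract of $L$.

Let $L'$ be the direct limit of the spaces $(\ell_2)^J \times P$. It is a retract of $L$, through the maps
$$\bigl((e_i)_i,p\bigr) \mapsto \bigl((0,p),(e_i,p)_i\bigr) \qquad \text{and} \qquad \bigl((e,p),(e_i,p_i)_i\bigr) \mapsto \bigl((e_i-e)_i,p\bigr).$$
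The map $x \mapsto (x,g(x))$ from $X$ to $L'$ is continuous, as it is so on each $X \cap (\ell_2)^J$. The projections onto $\Lambda$ and $P$ show that it is a closed embedding. The composite $L' \to P \to X$ restricts on $X$ to $g' \circ g$, which is homotopic to the identity. Since $X$ is a stratifiable ANR and $L' \times [0,1]$ is stratifiable, Borsuk's homotopy extension theorem applies, and the identity of $X$ extends to $L'$. \qed

\section{The case of the Sorgenfrey line}\label{sorgsec}

Let $\calV$ and $X$ be as in Theorem \ref{main3}, and set $M:=F(X)$. The algebra $M$ consists of the reduced terms: $\mu(p,q,r)$ equals $p$ if $q=r$, equals $r$ if $p=q$, and is a new formal term otherwise. Thus $\mu$ is one-to-one on
$$R:=\{(p,q,r) \in M^3 : p \neq q,\ q \neq r\},$$
and $\mu(R) \cap X=\emptyset$. The space $M$ is Hausdorff, since it maps continuously and injectively to $F(\mathbb R)$. So its diagonal $\Delta$ is closed.

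\begin{lemma}\label{closed}
Every closed subset of $X$ is closed in $M$. If $C \subset R$ is closed in $M^3$, then $\mu(C)$ is closed in $M$.
\end{lemma}

\begin{proof}
In the first case, let $K$ be the given subset and let $C=\emptyset$. In the second case, let $K=\mu(C)$. In both cases, $K \cap X$ is closed in $X$ and
$$\mu^{-1}(K)=C \cup (K \times \Delta) \cup (\Delta \times K).$$
Hence the topology generated by the free topology and $M \setminus K$ is admissible, and so it is the free topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $b:=-1$, and let $P:=[0,\infty)^2$, a closed subset of the Sorgenfrey plane. By Lemma \ref{closed}, the map $j(x,y):=\mu(x,b,y)$ is a closed embedding of $P$ into $M$, and its image misses $b$. The segment $T:=\{(t,1-t) : 0 \leq t \leq 1\}$ is closed and discrete in $P$. List its rational points as $e_1,e_2,\dots$, without repetition, and set $e'_k:=e_k+(1/k,1/k)$. The pairs $(e_k,e'_k)$ form a closed subset of $P^2$. By Lemma \ref{closed} again,
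$$K:=\bigl\{\mu\bigl(j(e_k),j(e'_k),b\bigr) : k \geq 1\bigr\}$$
is closed in $M$, and it does not contain $b$.

Let $U$ be an open neighborhood of $b$. We show that $\overline U$ meets $K$, by the classical category argument for the Sorgenfrey plane. The set
$$O:=\bigl\{(p,q) \in P^2 : \mu(j(p),j(q),b) \in U\bigr\}$$
is open and contains the diagonal. So, for each $z \in T$, there is an integer $n(z)$ such that the square $Q_z:=z+[0,1/n(z))^2$ satisfies $Q_z \times Q_z \subset O$. By Baire's theorem, for some $n$ the set $\{z : n(z)=n\}$ is dense, for the Euclidean topology, in a non-trivial subsegment of $T$. Choose $k>n$ with $e_k$ in that subsegment, and points $z_i$ with $n(z_i)=n$ that converge to $e_k$ in the Euclidean topology.

Let $p_i$ be the coordinatewise maximum of $z_i$ and $e_k$. Then $p_i$ converges to $e_k$ in $P$. For large $i$, both $p_i$ and $e'_k$ lie in $Q_{z_i}$. Hence $(e_k,e'_k) \in \overline O$, and therefore $\overline U \cap K \neq \emptyset$. Thus $M$ is not regular.
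\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} R.~F. Arens and J.~Eells, On embedding uniform and topological spaces, \emph{Pacific J. Math.} \textbf{6} (1956), 397--403.

\bibitem{AOP} A.~V. Arhangel'skii, O.~G. Okunev and V.~G. Pestov, Free topological groups over metrizable spaces, \emph{Topology Appl.} \textbf{33} (1989), 63--76.

\bibitem{BH1} T.~Banakh and O.~Hryniv, Free topological universal algebras and absolute neighborhood retracts, arXiv:1002.3352.

\bibitem{BH2} T.~Banakh and O.~Hryniv, On closed embeddings of free topological algebras, arXiv:1202.4480.

\bibitem{Borges} C.~J.~R. Borges, On stratifiable spaces, \emph{Pacific J. Math.} \textbf{17} (1966), 1--16.

\bibitem{Cauty} R.~Cauty, Convexit\'e topologique et prolongement des fonctions continues, \emph{Compositio Math.} \textbf{27} (1973), 233--271.

\bibitem{Choban} M.~M. Choban, Some topics in topological algebra, \emph{Topology Appl.} \textbf{54} (1993), 183--202.

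\bibitem{Dug} J.~Dugundji, An extension of Tietze's theorem, \emph{Pacific J. Math.} \textbf{1} (1951), 353--367.

\bibitem{Graev} M.~I. Graev, Free topological groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{12} (1948), 279--324.

\bibitem{Gru} G.~Gruenhage, Generalized metric spaces, in \emph{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 423--501.

\bibitem{Kov} L.~V. Kovalev, Lipschitz retraction of finite subsets of Hilbert spaces, \emph{Bull. Aust. Math. Soc.} \textbf{93} (2016), 146--151.

\bibitem{Maltsev} A.~I. Mal'tsev, Free topological algebras, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{21} (1957), 171--198.

\bibitem{Milnor} J.~Milnor, On spaces having the homotopy type of a CW-complex, \emph{Trans. Amer. Math. Soc.} \textbf{90} (1959), 272--280.

\bibitem{Porst} H.-E. Porst, On free topological algebras, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} \textbf{28} (1987), 235--253.

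\bibitem{Sakai} K.~Sakai, On $\mathbb R^\infty$-manifolds and $Q^\infty$-manifolds, \emph{Topology Appl.} \textbf{18} (1984), 69--79.

\bibitem{Sip} O.~V. Sipacheva, On stratifiability of free Abelian topological groups, \emph{Topology Proc.} \textbf{18} (1993), 271--311.

\bibitem{SS} O.~V. Sipacheva and A.~A. Solonkov, Free topological Mal'tsev algebras, arXiv:2412.10379.

\bibitem{Sw} S.~\'Swierczkowski, Topologies in free algebras, \emph{Proc. London Math. Soc.} (3) \textbf{14} (1964), 566--576.

\bibitem{Zar} M.~M. Zarichnyi, Free topological groups of absolute neighborhood retracts and infinite-dimensional manifolds, \emph{Dokl. Akad. Nauk SSSR} \textbf{266} (1982), 541--544.

\end{thebibliography}

\end{document}
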